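# Optimal Dynamic Ratings under Moral Hazard: A Square-Root Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how an intermediary should rate an agent over time when the market remembers every rating. Talent follows a Markov process that may jump, performance has a general distribution, and effort may have several dimensions. We optimize over all ratings and all equilibria. Ratings need not be Gaussian, linear or monotone, and the first-order approach is not assumed. When a career is divided into $T$ periods, the highest attainable welfare is asymptotically $\sqrt T$ times an exact constant. The constant is the product of the agent's patience, the value of a one-period contract, and the profit of a Kyle insider who trades on the agent's talent. With fixed talent, the constant and the optimal price dynamics have closed forms. Large shocks to performance matter only through Fisher information. When talent moves only by jumps, full disclosure attains a vanishing share of the optimum.

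## 1 Introduction

Firms, sellers and professionals are rated again and again, and the market remembers what it has been told. A rating motivates effort only by moving the market's belief, but each movement uses up some of the uncertainty on which later incentives depend. This is why effort fades in the career concerns model of Holmström (1999). An intermediary that controls the flow of information must decide how to spend a limited stock of news.

How much effort can this stock buy? Which reputation dynamics buy the most? Does it matter whether talent and performance change gradually or in jumps? Hörner and Lambert (2021) solve a dynamic problem in which both the environment and the rating are Gaussian. Saeedi and Shourideh (2020) allow general technologies but have a single period, and they leave open how large shocks affect the dynamics of optimal ratings. We answer these questions in the limit in which ratings are frequent relative to changes in talent.

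In our model an agent works for $T$ periods. The intermediary observes an indicator that depends on talent, effort and noise. It commits to an arbitrary rule for turning the history of indicators into public signals. The market pays the agent her expected talent, and the agent discounts by $\delta$. Theorem 1 shows that the highest total welfare $V_T$ satisfies

$$
\lim_{T\to\infty}\frac{V_T}{\sqrt T}=\frac{\gamma\,\mathcal K}{1-\delta}.
$$

Here $\gamma$ is the value of a one-period contract with unit variance, and does not depend on talent. The number $\mathcal K$ depends only on talent. It is the largest profit of an insider, as in Kyle (1985), who knows current talent and must keep order flow looking like noise.

To see the intuition, note that the agent works when the price reacts to her current performance. The market lets the price react only to news about talent. Once the intermediary has learned talent, the remaining variation in performance is noise. The intermediary publishes this noise and adds a small bias toward the truth. The market cannot separate the bias from the noise, so it reacts to both. Performance thus plays the part of Kyle's noise trades, and the intermediary that of the insider. The covariance between price changes and noise is the insider's profit in Kyle's model and the agent's incentive in ours.

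The theorem has three consequences.

First, with fixed talent the problem has a closed-form solution for every prior. In the Gaussian benchmark, rating design raises total effort from order $\log T$ to order $\sqrt T$. All asymptotically optimal ratings generate the same limiting price process, whatever the effort technology.

Second, shocks to performance and shocks to talent have different effects. Jumps in performance enter the limit only through Fisher information. When talent moves only by jumps, full disclosure attains a vanishing share of the optimum. For a two-state talent process, an optimal rating recovers about 65 percent of the effort available with Gaussian talent of the same variance and persistence.

Third, the problem of window dressing separates from the dynamics and is solved by a one-period regression.

There are two main technical difficulties. For the upper bound, a rating may delay its reaction to performance, and may motivate the agent through the effort it will demand of her later. We show that neither device adds anything at the leading order. For the lower bound, the intermediary must estimate talent from data that the agent influences. Published performance may also reveal information that was meant to be released later. We construct a rating that limits this leakage, together with an exact equilibrium.

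The result is asymptotic in $T$ for a fixed discount factor. It does not give the optimal rating at a given finite horizon.

### 1.1 Related Literature

The closest papers are Hörner and Lambert (2021) and Saeedi and Shourideh (2020). The former obtain exact solutions among stationary Gaussian ratings, both when past ratings are public and when they are hidden. We treat public ratings in a limit, and remove the Gaussian restriction from both the primitives and the ratings. The latter characterize one-period monotone ratings by concavification under the first-order approach. Rodina (2017) and Yildirim (2026) also design disclosure for a single round of effort. As Yildirim observes, that problem has the form studied by Rayo and Segal (2010). Kramkov and Xu (2019) connect the same mathematical problem to one-period insider trading. Our specification of pay, and the formula for incentives as a covariance with the score, follow Dewatripont, Jewitt and Tirole (1999).

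Cripps, Mailath and Samuelson (2004) show that reputations are impermanent under imperfect public monitoring. Ekmekci (2011) sustains them by hiding past ratings, which our intermediary cannot do. Ball (2023) uses delayed information as a reward for the party who receives it.

The square-root law for the variation of a belief martingale is due to Mertens and Zamir (1977), and appears in Ely, Frankel and Kamenica (2015). De Meyer (2010) identifies the limiting martingale for a general fixed state. It is the price process of Back (1992), also known as the Bass martingale (Backhoff-Veraguas et al., 2020). Back et al. (2020) express insider profit through optimal transport, and Chhaibi et al. (2022) point out the role of causality when the insider's information evolves. The constant $\mathcal K$ is the value of a causal transport problem in the sense of Lassalle (2018). Backhoff et al. (2026) characterize such values for finite Markov chains. Our contribution is to prove that dynamic rating design, with hidden and endogenous effort, reduces to this transport problem.

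Section 2 presents the model and the main theorem. Section 3 treats fixed talent, Section 4 large shocks, and Section 5 window dressing. All proofs are in the Appendix.

## 2 A Model of Career Concerns and Dynamic Ratings

The agent's talent over her career is an exogenous process $(\Theta_\tau)_{\tau\in[0,1]}$. The career is divided into periods $t=1,\dots,T$, and $\theta_t=\Theta_{t/T}$. Nobody observes talent.

**Assumption 1.** $\Theta$ is a real Markov process that is continuous in $L^2$. There is a constant $L$ such that
$$\|\mathbb E[\Theta_{\tau'}|\Theta_\tau]-\Theta_\tau\|_2\le L(\tau'-\tau)\quad\text{for all }\tau<\tau'.$$

This covers fixed talent with any prior of finite variance, Ornstein–Uhlenbeck processes, square-integrable Lévy processes and finite Markov chains.

In period $t$ the agent privately chooses $a_t\in A=[0,\bar a]^N$ at cost $c(a_t)$. This generates the indicator
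$$y_t=\theta_t+x_t,$$
where $x_t$ has density $g(\cdot|a_t)$ given the past and the talent path. The *score* is $\ell(x|a)=\nabla_a\log g(x|a)$. The Fisher information at zero effort is $I=\int\ell(x|0)\ell(x|0)^\top g(x|0)\,dx$.

A *rating* is a rule that draws a public signal $s_t$ in each period, given the indicators $y^t=(y_1,\dots,y_t)$ and past signals. It may randomize and keep private records. After seeing $s_t$, the market pays
$$p_t=\mathbb E[\theta_t\,|\,s^t].\tag{1}$$
The agent observes past indicators, signals and her own actions, and may randomize. An *equilibrium* consists of a strategy and price functions such that (1) holds and no deviation raises $\mathbb E\sum_t\delta^{t-1}(p_t-c(a_t))$, where $0<\delta<1$.

The intermediary's objective is $\mathbb E\sum_tW(a_t)$. For example, $W$ may be effort itself, or the external benefit of effort net of its cost. Let $V_T$ be the supremum of this objective over all ratings and all their equilibria.

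**Assumption 2.**

1. $g(x|a)$ is positive and continuously differentiable in $a$. The function $g(\cdot|0)$ has bounded variation, $\sup_ag(\cdot|a)$ is integrable, and $I\ne0$.
2. $\displaystyle\sup_{a,a'\in A}\int\Big[|\ell(x|a)|^4+\big(g(x|a')/g(x|a)\big)^3\Big]g(x|a)\,dx<\infty$.
3. $c$ is $C^3$ with positive definite Hessian, $c(0)=0$ and $\nabla c(0)=0$. $W$ is $C^2$ and $W(0)=0$.

Likelihood ratios need not be monotone. Effort may control the location and scale of a Student distribution, or the drift and the positive jump intensity of a jump-diffusion increment.

### 2.1 Two Auxiliary Problems

The first problem is static. Let $H=\nabla^2c(0)$. To first order, an agent whose vector of marginal rewards is $u$ chooses
$$\alpha(u)=\arg\max_{a\ge0}\Big\{u\cdot a-\tfrac12a^\top Ha\Big\}.$$
A bonus $\psi(x)$ creates marginal rewards $u(\psi)=\int\psi(x)\ell(x|0)g(x|0)\,dx$. Define
$$\gamma=\max\Big\{\nabla W(0)\cdot\alpha(u(\psi)):\ \int\psi(x)^2g(x|0)\,dx\le1\Big\}.\tag{2}$$
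The feasible vectors $u(\psi)$ form the ellipsoid $\{I^{1/2}z:|z|\le1\}$, so $\gamma$ depends on $g$ only through $I$. With one task and $W'(0)=1$, we have $\gamma=\sqrt I/c''(0)$.

The second problem involves no effort. Fix $n$ and write $\vartheta_k=\Theta_{k/n}$.

**Definition 1.** A *causal coupling* is a joint law of $(\vartheta_1,\dots,\vartheta_n)$ and mutually independent standard normal variables $G_1,\dots,G_n$ with the following property. For each $k$, $(G_1,\dots,G_k)$ is conditionally independent of $(\vartheta_{k+1},\dots,\vartheta_n)$ given $(\vartheta_1,\dots,\vartheta_k)$.

Define
$$\mathcal K_n=\sup_{\text{causal couplings}}\ \frac1{\sqrt n}\sum_{k=1}^n\mathbb E[\vartheta_kG_k].\tag{3}$$
One can read $G_k/\sqrt n$ as the order flow in round $k$ for an asset worth $\vartheta_k$. The insider may condition it on current and past values, but its distribution must remain that of pure noise. Then (3) is the expected loss that she can impose on noise traders.

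### 2.2 The Main Characterization

We begin by showing that public ratings have a finite budget of incentives.

**Proposition 1 (Incentive Budget).** *There is a constant $C$ such that $\mathbb E\sum_{t\le T}|a_t|^2\le C$ for every $T$, every rating and every equilibrium.*

Total effort is therefore at most of order $\sqrt T$. Our main theorem gives the exact constant.

**Theorem 1.** *Under Assumptions 1 and 2, the limit $\mathcal K=\lim_n\mathcal K_n$ exists and is finite, and*
$$\lim_{T\to\infty}\frac{V_T}{\sqrt T}=\frac{\gamma\,\mathcal K}{1-\delta}.\tag{4}$$

The proof constructs nearly optimal ratings with finitely many grades. In all but a small fraction of periods, the grade reports how the current indicator ranks among the agent's own recent indicators. Such a rank says almost nothing about the level of talent. In the remaining periods the intermediary alters the grade, so that a running total of grades moves toward a target determined by (3). The points assigned to each grade are determined by (2). The first-order condition is used only as a necessary condition. In the equilibria we construct, the agent optimizes over all strategies.

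**Remark on the market value of effort.** In (1) the benefits of effort are external. Suppose the market instead pays $\mathbb E[\theta_t+\beta\cdot a_t|s^t]$. For small $|\beta|$, all limit points of $V_T/\sqrt T$ lie within $C|\beta|$ of (4); see Appendix A.3. We make no claim for large $\beta$.

## 3 Optimal Ratings with Fixed Talent

Let talent be a fixed random variable $\theta$ with quantile function $\theta_Q$. Let $\Phi$ be the standard normal distribution function and $B$ a standard Brownian motion.

**Proposition 2 (Fixed Talent).** *We have*
$$\mathcal K=\int_0^1\theta_Q(i)\,\Phi^{-1}(i)\,di.$$
*Suppose $\gamma>0$, and take any sequence of ratings and equilibria that attains the limit in (4). Then the prices $p_{\lfloor\tau T\rfloor}$ converge in law, jointly over any finite set of rational dates $\tau\in(0,1]$, to*
$$M_\tau=\mathbb E\big[\theta_Q(\Phi(B_1))\,\big|\,B_\tau\big].$$

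The limiting price depends only on the prior. It is continuous even when talent is binary, and it reveals talent fully only at the end of the career.

In Saeedi and Shourideh (2020), the value of a rating is the integral of a concavified gain function against the quantiles of market values. The technology determines this function, and hence which tail is censored. Here, integration by parts gives $\mathcal K=\int\Phi'(\Phi^{-1}(i))\,d\theta_Q(i)$. In the long run, every technology thus has the same strictly concave gain function, up to scale.

**Example 1.** Let $\theta\sim\mathcal N(0,\sigma_\theta^2)$, $x\sim\mathcal N(a,\sigma^2)$, $c(a)=a^2/2$ and $W(a)=a$. In Holmström's equilibrium under full disclosure, total effort is asymptotic to $\log T/(1-\delta)$. Under optimal ratings it is asymptotic to $(\sigma_\theta/\sigma)\sqrt T/(1-\delta)$.

## 4 Small and Large Shocks

By Theorem 1, two technologies with the same Fisher information have the same limiting value, however different their tails. Shocks to talent behave differently. Say that talent *moves only by jumps* if $\Pr(\Theta_\tau\ne\Theta_{\tau'})\to0$ uniformly as $|\tau-\tau'|\to0$. This includes fixed talent, finite Markov chains and compound Poisson processes.

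**Proposition 3 (Failure of Full Disclosure).** *If $\Theta$ is not deterministic, then $\mathcal K>0$. If talent moves only by jumps, then $\mathbb E\sum_t|a_t|=o(\sqrt T)$ along every sequence of equilibria under full disclosure.*

Incentives in a period are proportional to the standard deviation of the price, whereas the stock of news is measured in variance. Full disclosure spends the variance of a jump within a few periods. A good rating spreads it over many.

To measure the effect of jumps, we compare two stationary processes with mean zero, unit variance and autocorrelation $e^{-\lambda|\tau-\tau'|}$. Let $x^*\approx0.924$ be the maximizer of Dawson's integral $F(x)=e^{-x^2}\int_0^xe^{r^2}dr$.

**Proposition 4 (Gaussian and Two-State Talent).**

1. *If $\Theta$ is an Ornstein–Uhlenbeck process, then $\sqrt{2\lambda}\le\mathcal K\le\sqrt{2\lambda+1}$.*
2. *If $\Theta$ is a Markov chain on $\{-1,1\}$, then $x^*\sqrt\lambda\le\mathcal K\le x^*(\sqrt\lambda+1/\sqrt\lambda)$.*

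When a career contains many shocks, so that $\lambda$ is large, the ratio of the two values tends to $x^*/\sqrt2\approx0.65$.

With Gaussian talent and the technology of Example 1, the Kalman gain under full disclosure settles near $\sqrt{2\lambda/T}/\sigma$. Full disclosure therefore attains the lower bound in part 1, and is nearly optimal for large $\lambda$. The Gaussian model thus suggests that little is gained by designing public ratings when talent changes slowly. With jumps the conclusion is reversed, as Table 1 shows.

| Talent | $\mathcal K$ | Share of the optimum under full disclosure |
|---|---|---|
| Fixed | $\int\theta_Q\Phi^{-1}$ | Tends to zero |
| Gaussian, large $\lambda$ | About $1.41\sqrt\lambda$ | Near one, with the technology of Example 1 |
| Two states, large $\lambda$ | About $0.92\sqrt\lambda$ | Tends to zero |

*Table 1: Talent dynamics and the value of rating design*

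## 5 Application: Window Dressing

Let $a_1$ be productive effort and $a_2$ window dressing. Suppose $c(a)=(a_1^2+a_2^2)/2$ and $W(a)=a_1-ka_2-c(a)$, where $k\ge0$ is the external harm from window dressing. Suppose $I_{12}>0$, so that the two activities look partly alike.

**Proposition 5.** *Let $k^*=\min\{k,\,I_{12}/I_{22}\}$. Then*
$$\gamma=\sqrt{I_{11}-2k^*I_{12}+k^{*2}I_{22}}.$$
*If $\gamma>0$, a positive multiple of $\ell_1(\cdot|0)-k^*\ell_2(\cdot|0)$ solves (2).*

When window dressing is harmful enough, the rating rewards the residual from regressing the score of productive effort on the score of window dressing. Relative to $k=0$, welfare is multiplied by $\sqrt{1-\varrho^2}$, where $\varrho$ is the correlation of the two scores. Problem (3), which governs the release of information, is unaffected.

## 6 Conclusion

Over a long career, the design of public ratings separates into two problems. A one-period contract determines which outcomes to reward, and an insider trading problem determines how fast to release information. The separation yields a sharp square-root law for welfare. It also shows that rating design matters most when talent is fixed or changes abruptly. Two natural cases remain outside our analysis: markets that put a large weight on expected effort, and technologies in which talent changes how informative performance is about effort.

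## References

Back, K. (1992): "Insider Trading in Continuous Time," *Review of Financial Studies*, 5.

Back, K., F. Cocquemas, I. Ekren, and A. Lioui (2020): "Optimal Transport and Risk Aversion in Kyle's Model of Informed Trading," arXiv:2006.09518.

Backhoff, J., E. Bayraktar, I. Ekren, and A. Zitridis (2026): "Analytical Approach to Continuous-Time Causal Optimal Transport," arXiv:2605.19978.

Backhoff-Veraguas, J., M. Beiglböck, M. Huesmann, and S. Källblad (2020): "Martingale Benamou–Brenier: A Probabilistic Perspective," *Annals of Probability*, 48.

Ball, I. (2023): "Dynamic Information Provision: Rewarding the Past and Guiding the Future," *Econometrica*, 91.

Chhaibi, R., I. Ekren, E. Noh, and L. Vy (2022): "A Unified Approach to Informed Trading via Monge–Kantorovich Duality," arXiv:2210.17384.

Cripps, M., G. Mailath, and L. Samuelson (2004): "Imperfect Monitoring and Impermanent Reputations," *Econometrica*, 72.

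De Meyer, B. (2010): "Price Dynamics on a Stock Market with Asymmetric Information," *Games and Economic Behavior*, 69.

Dewatripont, M., I. Jewitt, and J. Tirole (1999): "The Economics of Career Concerns, Part I," *Review of Economic Studies*, 66.

Ekmekci, M. (2011): "Sustainable Reputations with Rating Systems," *Journal of Economic Theory*, 146.

Ely, J., A. Frankel, and E. Kamenica (2015): "Suspense and Surprise," *Journal of Political Economy*, 123.

Holmström, B. (1999): "Managerial Incentive Problems: A Dynamic Perspective," *Review of Economic Studies*, 66.

Hörner, J., and N. Lambert (2021): "Motivational Ratings," *Review of Economic Studies*, 88.

Kramkov, D., and Y. Xu (2019): "An Optimal Transport Problem with Backward Martingale Constraints Motivated by Insider Trading," arXiv:1906.03309.

Kyle, A. (1985): "Continuous Auctions and Insider Trading," *Econometrica*, 53.

Lassalle, R. (2018): "Causal Transport Plans and Their Monge–Kantorovich Problems," *Stochastic Analysis and Applications*, 36.

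Leskelä, L., and M. Vihola (2017): "Conditional Convex Orders and Measurable Martingale Couplings," *Bernoulli*, 23.

Mertens, J.-F., and S. Zamir (1977): "The Maximal Variation of a Bounded Martingale," *Israel Journal of Mathematics*, 27.

Rayo, L., and I. Segal (2010): "Optimal Information Disclosure," *Journal of Political Economy*, 118.

Rodina, D. (2017): "Information Design and Career Concerns," working paper.

Saeedi, M., and A. Shourideh (2020): "Optimal Rating Design under Moral Hazard," arXiv:2008.09529, revised version.

Yildirim, H. (2026): "Rating Multiple Agents with Career Concerns," arXiv:2610.24819.

## Appendix A: Proofs

The letter $C$ denotes constants that depend only on the primitives $(\Theta,A,g,c,W,\delta)$. Subscripts show any further dependence. TV denotes total variation distance and KL relative entropy. Variables dated after $T$ are zero. We use three σ-fields:

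- $\mathcal M_t$ is generated by $s^t$.
- $\mathcal A_t$ is generated by $(y^{t-1},s^{t-1},a^t)$.
- $\mathcal F_t$ is generated by everything realized through period $t$, including talent up to date $t/T$ and private records.

### A.1 Proof of Proposition 1

Let $p_0=\mathbb E\Theta_0$ and $d_t=p_t-\mathbb E[p_t|\mathcal M_{t-1}]$. Assumption 1 gives $\|p_t-p_{t-1}-d_t\|_2\le L/T$. The $d_t$ are orthogonal, so $\sum_t\mathbb Ed_t^2\le(\|p_T-p_0\|_2+L)^2$. The same argument applies to talent. Hence
$$\sum_t\mathbb Ed_t^2+\sum_t\mathbb E(\theta_t-\theta_{t-1})^2\le C.\tag{5}$$
Define
$$P_t=\sum_{j\ge0}\delta^jd_{t+j},\qquad D_t=\sum_{j=0}^{T-t}\delta^j(p_{t+j}-p_{t-1}),\qquad\bar c_t=\sum_{j\ge1}\delta^jc(a_{t+j}).$$
We have
$$(1-\delta)D_t=\sum_{j=0}^{T-t}\delta^j(p_{t+j}-p_{t+j-1})-\delta^{T-t+1}(p_T-p_{t-1}),$$
and therefore
$$\sum_t\mathbb EP_t^2+\sum_t\mathbb ED_t^2+\sum_t\Big\|D_t-\frac{P_t}{1-\delta}\Big\|_2\le C.\tag{6}$$

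*Local deviations.* Fix $a'\in A$. On an event in $\mathcal A_t$, let the agent play $a_t+\varepsilon(a'-a_t)$ and then continue as though she had played $a_t$. The law of all other variables is multiplied on that event by
$$R_\varepsilon=\frac{g(x_t|a_t+\varepsilon(a'-a_t))}{g(x_t|a_t)}.$$
By Cauchy–Schwarz and Assumption 2, the integrals $\int|\ell(x|a'')|^2g(x|a'')^2/g(x|a)\,dx$ are uniformly bounded. Thus $(R_\varepsilon-1)/\varepsilon$ is bounded in $L^2$. It converges pointwise, and hence weakly in $L^2$, to $(a'-a_t)\cdot\ell(x_t|a_t)$. The same argument shows that scores have mean zero. Since the deviation is unprofitable, almost surely
$$(u_t-\nabla c(a_t))\cdot(a'-a_t)\le0\ \text{ for all }a'\in A,\qquad u_t:=\mathbb E[(D_t-\bar c_t)\ell(x_t|a_t)\,|\,\mathcal A_t].\tag{7}$$
Taking $a'=0$ and using strong convexity gives $|a_t|\le C|u_t|$. Since $c(a)\le C|a|^2$, Cauchy–Schwarz yields a constant $C_0$ with
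$$\sum_t\mathbb E|a_t|^2\le C\sum_t\mathbb E|u_t|^2\le C_0\Big(\sum_t\mathbb ED_t^2+\sum_t\mathbb E|a_t|^4\Big).\tag{8}$$

*Shirking.* Now let the agent exert zero effort for $k$ periods starting at $t$, and then continue as though she had followed her strategy. The likelihood ratio $R$ of this deviation satisfies $\mathbb E[R^2|\mathcal A_t]\le C^k$. She saves at least $c(a_t)$, and her discounted costs after the $k$ periods are at most $C\delta^k$. Hence
$$c(a_t)\le\mathbb E[(1-R)D_t|\mathcal A_t]+C\delta^k\le C^{k/2}\,\mathbb E[D_t^2|\mathcal A_t]^{1/2}+C\delta^k.$$
Choose a small $r>0$ with $C_0r^2\le1/2$. Then choose $k$ so that the last term is at most half of $\min_{|a|\ge r}c(a)$. It follows that $\Pr(|a_t|\ge r)\le C\,\mathbb ED_t^2$, and so
$$\sum_t\mathbb E|a_t|^4\le r^2\sum_t\mathbb E|a_t|^2+C\sum_t\mathbb ED_t^2.$$
Substituting in (8) gives
$$\sum_t\mathbb E|a_t|^2+\sum_t\mathbb E|u_t|^2\le C\sum_t\mathbb ED_t^2.\tag{9}$$
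The claim follows from (6). ∎

### A.2 Proof of Theorem 1

#### A.2.1 Linearizing effort

Write $\ell(\cdot|0)=Q\varphi$, where $Q$ is a matrix and the components of $\varphi$ are orthonormal with mean zero under $g(\cdot|0)$. Set $\Gamma(z)=\nabla W(0)\cdot\alpha(Qz)$. Both $\alpha$ and $\Gamma$ are Lipschitz and positively homogeneous, and $\gamma=\max_{|z|\le1}\Gamma(z)$.

Enlarge the probability space by maximally coupling each $x_t$ with a draw $x_t^0$ from $g(\cdot|0)$. Then $x_t^0$ is independent of $(\mathcal F_{t-1},\Theta,a_t)$, and $\Pr(x_t\ne x_t^0|a_t)\le C|a_t|$. Define
$$z_t=\mathbb E[P_t\,\varphi(x_t^0)\,|\,\mathcal A_t].$$
By (6), $\sum_t\mathbb E|z_t|\le C\sqrt T$.

**Lemma 1.** *Uniformly over ratings and equilibria,*
$$\sum_t\mathbb E\Big|a_t-\frac{\alpha(Qz_t)}{1-\delta}\Big|=o(\sqrt T)\quad\text{and}\quad(1-\delta)\,\mathbb E\sum_tW(a_t)=\sum_t\mathbb E\,\Gamma(z_t)+o(\sqrt T).$$

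*Proof.* If no coordinate of $a_t$ equals $\bar a$, then (7) says that $a_t=\alpha(u_t-\nabla c(a_t)+Ha_t)$. Otherwise $|a_t|\ge\bar a$. In both cases $|a_t-\alpha(u_t)|\le C(|a_t|^2+|u_t|^2)$. By (9), these errors have a bounded expected sum.

We now pass from $u_t$ to $Qz_t/(1-\delta)$ in three steps.

First, drop $\bar c_t$. It is bounded and $\sum_t\mathbb E\bar c_t\le C$. By Hölder's inequality the total error is at most $C\sum_t\|\bar c_t\|_{4/3}\le CT^{1/4}$.

Second, replace $D_t$ by $P_t/(1-\delta)$. By (6) the total error is bounded.

Third, replace $\ell(x_t|a_t)$ by $\ell(x_t^0|0)$. Given $a_t=a$, the mean square of their difference is bounded. It tends to zero as $a\to0$, by continuity of $\ell$ and the fourth-moment bound. By Proposition 1 these mean squares sum to $o(T)$. By (6) and Cauchy–Schwarz the total error is $o(\sqrt T)$.

This proves the first claim. The second follows because $W(a)=\nabla W(0)\cdot a+O(|a|^2)$. ∎

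#### A.2.2 The upper bound

Fix $n$ and let $t_k=\lfloor kT/n\rfloor$. *Block* $k$ consists of the $l_k$ periods in $(t_{k-1},t_k]$.

Let $\xi_t$ be any $(\mathcal M_t)$-martingale differences with $\sum_t\mathbb E\xi_t^2\le CT$. Let $Z_k$ be their sum over block $k$, divided by $\sqrt{l_k}$. Then
$$\frac1{\sqrt T}\sum_t\mathbb E[\theta_t\xi_t]=\frac1{\sqrt n}\sum_k\mathbb E[\vartheta_kZ_k]+O(L/\sqrt n)+o(1).\tag{10}$$
To see this, replace $\theta_t$ by $\theta_{t_k}$ within block $k$. The error is a sum of terms $\mathbb E[(\theta_{t+1}-\theta_t)\sum_{t_{k-1}<j\le t}\xi_j]$. Each is at most $L/T$ times the $L^2$ norm of the block sum. The total is at most $2Ln^{-1/2}(\sum_t\mathbb E\xi_t^2)^{1/2}$. Finally, $\theta_{t_k}\to\vartheta_k$ in $L^2$.

**Lemma 2.** *Fix $n$ and a sequence of equilibria with $T\to\infty$. Along a subsequence, $(\vartheta_k,p_{t_k})_k$ converges in law to some $(\vartheta_k,M_k)_k$. The limit can be defined together with a causal coupling $(\vartheta,G)$ and a filtration $(\mathcal H_k)$ such that:*

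1. *$G_k$ is $\mathcal H_k$-measurable and independent of $\mathcal H_{k-1}$, and $M_k=\mathbb E[\vartheta_k|\mathcal H_k]$.*
2. *Along the subsequence, $\limsup T^{-1/2}\sum_t\mathbb E|z_t|\le n^{-1/2}\sum_k\mathbb E[\vartheta_kG_k]+CL/\sqrt n$.*

*Proof.* **Step 1: A public martingale.** Let $e_t$ be the component of $\varphi(x_t^0)$ in the direction of $z_t$, using a fixed direction when $z_t=0$. Given $\mathcal F_{t-1}$, it has mean zero, variance one and bounded fourth moment. Starting from $X_0=0$, put
$$X_t=\delta X_{t-1}+e_t,\qquad\xi_t=\mathbb E[X_t|\mathcal M_t]-\mathbb E[X_t|\mathcal M_{t-1}],\qquad\Sigma_t=\operatorname{Var}(X_t|\mathcal M_t).$$
The norms $\|\xi_t\|_4$ and $\|\Sigma_t\|_2$ are bounded, and
$$\sum_t\mathbb E|z_t|=\sum_t\mathbb E[P_te_t]=\sum_t\mathbb E[d_tX_t]=\sum_t\mathbb E[d_t\xi_t]=\sum_t\mathbb E[\theta_t\xi_t].\tag{11}$$
Computing $\operatorname{Var}(X_t|\mathcal M_{t-1})$ in two ways gives
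$$\mathbb E[\xi_t^2+\Sigma_t|\mathcal M_{t-1}]=1+\delta^2\Sigma_{t-1}\le1+\Sigma_{t-1}.\tag{12}$$
Thus delay can move variance between periods but cannot add to it.

**Step 2: Comparison with a normal variable.** Let $f$ be convex with bounded derivatives of orders one to three, and let $G$ be standard normal. Let $0\le q\le1$ be $\mathcal M_{t_{k-1}}$-measurable. We claim that
$$\mathbb E[qf(Z_k)]\le\mathbb E[q]\,\mathbb Ef(G)+C_f/\sqrt{l_k}.\tag{13}$$
Number the periods of the block $1,\dots,l$. Put
$$S_j=l^{-1/2}\sum_{i\le j}\xi_i,\qquad f_j(x)=\mathbb Ef\big(x+\sqrt{1-j/l}\,G\big),\qquad\omega_j=qf_j''(S_{j-1})\ge0.$$
Taylor's formula gives $f_{j-1}=f_j+f_j''/(2l)+O(l^{-3/2})$. Expanding $f_j(S_j)$ around $S_{j-1}$, summing over $j$ and using (12), we obtain
$$\mathbb E[q(f(Z_k)-\mathbb Ef(G))]\le\frac1{2l}\sum_j\mathbb E[\omega_j(\Sigma_{j-1}-\Sigma_j)]+\frac{C_f}{\sqrt l}.$$
The $\omega_j$ are bounded and $\|\omega_{j+1}-\omega_j\|_2\le C_f/\sqrt l$. Summation by parts bounds the last sum by $C_f\sqrt l$. This proves (13).

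**Step 3: Passing to the limit.** The vector $(\vartheta_k,p_{t_k},Z_k)_k$ is bounded in $L^2$. Take a subsequential limit in law, denoted $(\vartheta_k,M_k,Z_k)_k$. Since $\vartheta_k$ has a fixed square-integrable law, the products $\vartheta_kZ_k$ are uniformly integrable and their expectations converge. Uniform integrability also gives $M_k=\mathbb E[\vartheta_k|M_{\le k},Z_{\le k}]$.

By the Markov property, variables realized through period $t_k$ are conditionally independent of $\vartheta_{>k}$ given $\vartheta_{\le k}$. This survives in the limit. Indeed, it says that bounded continuous functions of $(\vartheta_{\le k},M_{\le k},Z_{\le k})$ are orthogonal to $\chi(\vartheta)-\mathbb E[\chi(\vartheta)|\vartheta_{\le k}]$ for every bounded $\chi$. The latter variable can be approximated in $L^1$ by bounded continuous functions under the fixed law of $\vartheta$.

Apply (13) to a countable family of functions $f$ that determines the convex order. It shows that the law of $Z_k$ given $(M_{<k},Z_{<k})$ is almost surely dominated in convex order by the standard normal law.

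We use the measurable form of Strassen's theorem (Leskelä and Vihola, 2017): two probability kernels with finite first moments that are pointwise in convex order admit a martingale coupling that is measurable in the parameter. With fresh randomization, we can therefore draw $G_k$ from $(M_{<k},Z_{\le k})$ so that it has conditional mean $Z_k$ and is standard normal given $(M_{<k},Z_{<k})$.

Let $\mathcal H_k=\sigma(M_{\le k},Z_{\le k},G_{\le k})$. Then part 1 holds, $(\vartheta,G)$ is causal, and $\mathbb E[\vartheta_kG_k]=\mathbb E[\vartheta_kZ_k]$. Part 2 follows from (10) and (11). ∎

Since $\Gamma(z)\le\gamma|z|$, Lemmas 1 and 2 give, for every $n$,
$$\limsup_T(1-\delta)V_T/\sqrt T\le\gamma\mathcal K_n+C/\sqrt n.\tag{14}$$

#### A.2.3 Estimating talent

**Lemma 3.** *Fix dates $0<\tau_1<\dots<\tau_i\le1$ and a random vector $U$, drawn by the intermediary at the start and independent of $\Theta$. Let $Y$ be a square-integrable function of $(\Theta_{\tau_1},\dots,\Theta_{\tau_i},U)$, and let $\varepsilon>0$. For all large $T$ there is a finite-valued function $\hat Y$ of $(y^{\lfloor\tau_iT\rfloor},U)$ such that $\|\hat Y-Y\|_2\le\varepsilon$ in every equilibrium of every rating.*

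*Proof.* The function $\Psi(\theta)=\int\arctan(\theta+x)g(x|0)\,dx$ is continuous and strictly increasing. Average $\arctan y_t$ over the $\lceil\sqrt T\rceil$ periods ending at $\lfloor\tau T\rfloor$. By Proposition 1, the expected fraction of these periods with $x_t\ne x_t^0$ tends to zero. By $L^2$-continuity of $\Theta$ and the law of large numbers, the average converges in probability to $\Psi(\Theta_\tau)$, uniformly over equilibria.

Now approximate $Y$ in $L^2$ by a bounded, uniformly continuous function of $(\Psi(\Theta_{\tau_1}),\dots,\Psi(\Theta_{\tau_i}),U)$. Substitute the averages and round. ∎

#### A.2.4 The lower bound

Suppose $\gamma>0$. Choose a unit vector $z^*$ with $\Gamma(z^*)=\gamma$, and let $\psi^*=z^*\cdot\varphi$. Fix $n\ge2$ and a causal coupling with value at least $\mathcal K_n-1/n$. By causality, we can generate $G_k$ as a function of $\vartheta_{\le k}$ and a random vector $U$ independent of $\Theta$. The intermediary draws $U$ privately at the start.

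The construction has three parameters: a number of grades $J$, a window length $w$ and a tolerance $\eta$. Call a quantity *negligible* if it vanishes when we take upper limits successively as $T\to\infty$, $\eta\to0$, $w\to\infty$ and $J\to\infty$.

**Step 1: Targets.** Cut the line into $J$ intervals of equal normal probability. Let $\zeta_k^*$ be the index of the interval containing $G_k$. The vector $\zeta^*=(\zeta_1^*,\dots,\zeta_{n-1}^*)$ is uniformly distributed. At the end of block $k<n$, the intermediary uses Lemma 3 to compute a *target* $\zeta_k\in\{1,\dots,J\}$ with $\Pr(\zeta_k\ne\zeta_k^*)\le\eta$.

Also cut the line into $J$ intervals of equal probability under $g(\cdot|0)$. Let $\iota_t$ be the index of the interval containing $x_t^0$, and let $\psi(i)$ be the mean of $\psi^*$ on interval $i$. Then $\psi(\iota_t)$ has mean zero and converges to $\psi^*(x_t^0)$ in $L^2$ as $J\to\infty$.

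Signals are grades in $\{1,\dots,J\}$. For a block of length $l$, order the $J^l$ strings of grades by their total $\sum_t\psi(s_t)$, and split them into $J$ consecutive groups of equal size. Let $\Pi_i$ be the law that is uniform on group $i$ with probability $1-1/J$, and uniform on all strings otherwise. The average of the $\Pi_i$ is the uniform law, and each has density in $[1/J,J]$ with respect to it.

We want grades to be uniform in block 1 and to have law $\Pi_{\zeta_k}$ in block $k+1$. Let $\pi_t$ be the corresponding law of $s_t$, given the target and earlier grades. Under these laws, any string of $j$ further grades within a block has conditional probability at least $J^{-j-2}$.

**Step 2: A family of ratings.** Split each block into *windows* of $w$ periods, the last possibly shorter. If $t$ is the $j$th period of its window and $y_t$ is the $i$th smallest indicator so far in that window, let $r_t=\lceil Ji/j\rceil$.

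The vector $\mu_\tau=\Pr(\zeta^*=\cdot\,|\,\Theta_{[0,\tau]},U)$ is a martingale with $|\mu_\tau|\le1$. For a given window, write $\mu$ for its value at the window's last date. Before each window the intermediary computes a finite-valued estimate $\hat\mu$. These estimates can be chosen so that, for large $T$ and in any equilibrium,
$$\text{the average of }\mathbb E|\mu-\hat\mu|^2\text{ over windows is at most }\eta^2.\tag{15}$$
To do so, take a large multiple $n'$ of $n$. By the Markov property, $\mu_{i/n'}$ is a function of $(\Theta_{1/n'},\dots,\Theta_{i/n'},U)$ for $i\ge1$. Use Lemma 3 to estimate it at the latest grid date, and put $\hat\mu=0$ before date $1/n'$. The expected squared increments of $\mu_\tau$ along the grid sum to at most one. The grid therefore contributes $O(1/n')+o(1)$ to the average in (15).

Let $h$ denote the targets and grades produced before the window. With a probability that depends on $h$, the intermediary privately decides to *pause* for the window. Let $h_t^+$ consist of $h$, $\hat\mu$, this decision and the earlier grades in the window.

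- If paused, the intermediary draws $s_t$ from $\pi_t$.
- Otherwise it draws $s_t$ from a kernel $\kappa_t(\cdot|r_t,h_t^+)$.

The kernels and pause probabilities form a finite list of parameters.

**Step 3: Choosing the parameters and an equilibrium.** Put $\epsilon(h)=\mathbb E[|\mu-\hat\mu|^2|h]$. We claim that some rating in the family has an equilibrium in which:

(a) Given $h_t^+$, the grade $s_t$ has law $\pi_t$.

(b) When not paused, $\Pr(s_t\ne r_t|h_t^+)\le\mathrm{TV}(\mathrm{Law}(r_t|h_t^+),\pi_t)$.

(c) The intermediary pauses surely if $\epsilon(h)>\eta$, and does not pause if $\epsilon(h)<\eta$.

Represent a strategy by the law it induces on $(y^T,s^T,a^T)$ when the pairs $(y_t,s_t)$ are drawn independently from a fixed positive reference density. These are exactly the laws with the reference marginal under which $(y_j,s_j)_{j\ge t}$ is independent of $(y^{t-1},s^{t-1},a^t)$ for every $t$. They form a convex, weakly compact set.

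Expectations in the actual game are integrals against this law, after weighting by the true likelihood and integrating out talent and private records. The integrands we need are continuous in actions and polynomial in the parameters and prices. They are dominated because $\sup_ag(\cdot|a)$ is integrable. As the marginal of $(y^T,s^T)$ is fixed, these expectations are jointly continuous in the strategy, the parameters and the prices.

Restrict prices to a compact interval containing $\pm J^{3T}\max_t\mathbb E|\theta_t|$. Given a profile of strategy, prices and parameters, compute all probabilities under that profile and define a correspondence as follows.

- The new strategy is a best response.
- The new price $p$ at $s^t$ minimizes $\mathbb E[(\theta_t-p)^2\mathbf 1_{s^t}]$.
- The new pause probability at $h$ maximizes its product with $\mathbb E[(|\mu-\hat\mu|^2-\eta)\mathbf 1_h]$.
- The new kernel at each unpaused $h_t^+$ satisfies, for every grade $s$,
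$$\sum_r\Pr(h_t^+,r)\,\kappa_t(s|r,h_t^+)=\Pr(h_t^+)\,\pi_t(s),$$
and
$$\sum_r\Pr(h_t^+,r)\big(1-\kappa_t(r|r,h_t^+)\big)\le\tfrac12\sum_r\big|\Pr(h_t^+,r)-\Pr(h_t^+)\pi_t(r)\big|.$$

Maximal coupling shows that the last set is nonempty. The correspondence has nonempty convex values and a closed graph, so it has a fixed point by the Kakutani–Fan–Glicksberg theorem.

At a fixed point (a)–(c) hold. By (a), every public history has probability at least $J^{-3T}$, so the conditional means in (1) lie in the allowed interval. Prices thus satisfy (1), and we have an equilibrium. Proposition 1, Lemmas 1–3 and (15) apply to it.

**Step 4: Grades track performance.** Fix $w$ and let $T\to\infty$. By Proposition 1 and $L^2$-continuity of talent, the ranks of the $y_t$ agree with those of the $x_t^0$ in all but a vanishing expected fraction of windows. Empirical quantiles of independent draws converge to true quantiles. Hence $T^{-1}\sum_t\Pr(r_t\ne\iota_t)$ vanishes as $T\to\infty$ and then $w\to\infty$.

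The index $\iota_t$ is uniform and independent of $h_t^+$. By (b),
$$\Pr(s_t\ne r_t)\le\Pr(\text{paused at }t)+\Pr(r_t\ne\iota_t)+\mathbb E\,\mathrm{TV}(\pi_t,\text{uniform}).$$
By (c), (15) and Markov's inequality, the first term has time average at most $\eta+o(1)$. The chain rule gives $\sum_t\mathbb E\,\mathrm{KL}(\pi_t\|\text{uniform})\le n\log J$. By Pinsker's inequality, the last term has time average $o(1)$. These limits are all taken with $J$ fixed. It follows that
$$\frac1T\sum_t\mathbb E\big(\psi(s_t)-\psi^*(x_t^0)\big)^2\ \text{ is negligible.}\tag{16}$$

**Step 5: Grades reveal little about future targets.** Let $\nu(h)=\Pr(\zeta^*=\cdot\,|h)$. Consider a window $(t',t'']$ and a string $\sigma$ of grades for it. Let $\pi(\sigma)$ be its prescribed probability given $h$. Let $q(\sigma)$ be its probability given $\mathcal G=\mathcal F_{t'}\vee\sigma(\Theta_{[0,t''/T]})$.

By (a), $\mathbb E[q(\sigma)|h,\hat\mu]=\pi(\sigma)$. Since $\mu$ is the law of $\zeta^*$ given $\mathcal F_{t''}$, Bayes' rule gives
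$$\pi(\sigma)\big(\nu(h,\sigma)-\nu(h)\big)=\mathbb E\big[(\mu-\hat\mu)(q(\sigma)-\pi(\sigma))\,\big|\,h\big].\tag{17}$$

Given $(h,\hat\mu)$, grades depend on the window's indicators only through ranks. They are therefore unchanged if we subtract $\theta_{t'}$ from each indicator. Couple the variables $y_t-\theta_{t'}$ sequentially with independent draws from $g(\cdot|0)$. Because $g(\cdot|0)$ has bounded variation, the coupling fails at $t$ with conditional probability at most $C(|a_t|+|\theta_t-\theta_{t'}|)$.

Applied to the independent draws, the rating produces $\sigma$ with a probability $q^0(\sigma)$ that depends only on $(h,\hat\mu)$. Thus
$$(q(\sigma)-q^0(\sigma))^2\le C_w\,\mathbb E[\mathcal E|\mathcal G],\qquad\mathcal E:=\sum_{t'<t\le t''}\big(|a_t|^2+(\theta_t-\theta_{t-1})^2\big).$$
Since $\pi(\sigma)$ is the conditional mean of $q(\sigma)$ given $(h,\hat\mu)$, it is at least as close to $q(\sigma)$ in mean square as $q^0(\sigma)$ is. Apply Cauchy–Schwarz in (17) and use $\pi(\sigma)\ge J^{-w-2}$. This gives
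$$\mathbb E\big[|\nu(h,\sigma)-\nu(h)|^2\,\big|\,h\big]\le C_{J,w}\,\epsilon(h)\,\mathbb E[\mathcal E|h].$$
If $\epsilon(h)>\eta$, the intermediary pauses and the left side is zero. We may therefore replace $\epsilon(h)$ by $\eta$. Now sum over windows, using (5) and Proposition 1. Across a whole block, the martingale $\nu$ moves by at most $C_{J,w}\sqrt\eta$ in $L^2$.

Let $\Delta$ be the expected total variation distance from uniform of the conditional law, given $h$, of those $\zeta_k^*$ whose targets have not yet been computed. Initially $\Delta=0$. Across a block it grows by at most $C_{n,J,w}\sqrt\eta$.

When $\zeta_k$ is computed, the law of $(h,\zeta_k,\zeta^*_{>k})$ is within $\Delta+\eta$ of the product of the law of $h$ and a uniform law. Adding $\zeta_k$ to $h$ thus raises $\Delta$ to at most $2(\Delta+\eta)$. By induction,
$$\mathbb E\,\mathrm{TV}\big(\mathrm{Law}(\zeta_k|s^{t_k}),\text{uniform}\big)\le C_{n,J,w}\sqrt\eta.$$

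Given $s^{t_k}$, the grades in block $k+1$ have law $\sum_i\Pr(\zeta_k=i|s^{t_k})\,\Pi_i$. This is uniform when the weights are uniform. The chain rule and the data-processing inequality yield
$$\mathrm{KL}(\mathrm{Law}(s^T)\|\text{uniform})\le\sum_{k<n}\mathbb E\,\mathrm{KL}(\mathrm{Law}(\zeta_k|s^{t_k})\|\text{uniform})\le C_{n,J,w}\sqrt\eta.$$
Let $\bar\psi_t=\mathbb E[\psi(s_t)|\mathcal M_{t-1}]$. The chain rule and Pinsker's inequality then give
$$\sum_t\mathbb E\bar\psi_t^2\le C_{n,J,w}\sqrt\eta.\tag{18}$$

**Step 6: The incentives created.** In this step let $\xi_t=\psi(s_t)-\bar\psi_t$. We have
$$\mathbb E[z^*\cdot z_t]=\mathbb E[P_t\psi^*(x_t^0)]\qquad\text{and}\qquad\mathbb E[P_t\xi_t]=\mathbb E[d_t\xi_t]=\mathbb E[\theta_t\xi_t].$$
By (6), (16) and (18), the difference between $T^{-1/2}\sum_t\mathbb E[z^*\cdot z_t]$ and $T^{-1/2}\sum_t\mathbb E[\theta_t\xi_t]$ is negligible. By (16) we may also assume $\sum_t\mathbb E\xi_t^2\le2T$, so (10) applies.

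We claim that $\|Z_{k+1}-G_k\|_2$ is negligible for $k<n$. By (18), we may replace $Z_{k+1}$ by the normalized block total $S=l_{k+1}^{-1/2}\sum_t\psi(s_t)$. Let $\bar G(i)$ be the mean of a standard normal variable on its $i$th interval.

If $\zeta_k$ were uniform, the string of grades would be uniform, and would lie in group $\zeta_k$ with probability at least $1-1/J$. The central limit theorem, with convergence of moments, would then make $\|S-\bar G(\zeta_k)\|_2$ negligible. The same holds for the actual $\zeta_k$, whose probabilities are at most $2/J$ once $\eta\le1/J$. Finally, $\|\bar G(\zeta_k)-G_k\|_2$ is negligible. This proves the claim.

We also have $\|Z_1\|_2\le1$, $\mathbb E[\vartheta_{k+1}G_k]\ge\mathbb E[\vartheta_kG_k]-L/n$ and $\mathbb E[\vartheta_nG_n]\le C$. By (10), the parameters can therefore be fixed so that
$$\liminf_TT^{-1/2}\sum_t\mathbb E[z^*\cdot z_t]\ge\mathcal K_n-C/\sqrt n.\tag{19}$$

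#### A.2.5 Proof of the Theorem

Suppose first that $\gamma>0$. For the equilibria just constructed, Lemma 2 gives $\limsup T^{-1/2}\sum_t\mathbb E|z_t|\le\mathcal K_n+C/\sqrt n$. Combine this with (19), Cauchy–Schwarz and the identity
$$\big|z-|z|z^*\big|^2=2|z|\,(|z|-z^*\cdot z).$$
We obtain $\limsup T^{-1/2}\sum_t\mathbb E\big|z_t-|z_t|z^*\big|\le Cn^{-1/4}$.

Since $\Gamma$ is Lipschitz and $\Gamma(|z|z^*)=\gamma|z|\ge\gamma\,z^*\cdot z$, Lemma 1 and (19) yield
$$\liminf_T(1-\delta)V_T/\sqrt T\ge\gamma\mathcal K_n-Cn^{-1/4}.\tag{20}$$
Both (14) and (20) hold for every $n\ge2$. Hence $(1-\delta)V_T/\sqrt T$ has a finite limit, and $\gamma\mathcal K_n$ converges to it.

The numbers $\mathcal K_n$ depend only on $\Theta$, so their convergence follows in general by using the technology of Example 1. If $\gamma=0$, then (4) follows from (14), because an uninformative rating gives $V_T\ge0$. ∎

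### A.3 Proof of the Remark in Section 2.2

Keep the notation $p_t=\mathbb E[\theta_t|s^t]$. The additional payment $\tilde p_t=\beta\cdot\mathbb E[a_t|s^t]$ satisfies $\sum_t\mathbb E\tilde p_t^2\le|\beta|^2\sum_t\mathbb E|a_t|^2$. Add $\sum_j\delta^j\tilde p_{t+j}$ to $D_t$. Then (9) gives
$$\sum_t\mathbb E|a_t|^2\le C+C|\beta|^2\sum_t\mathbb E|a_t|^2,$$
so Proposition 1 holds for small $|\beta|$. Lemma 1 acquires an additional error of at most $C|\beta|\sqrt T$. In the fixed-point argument, we replace $\theta_t$ by $\theta_t+\beta\cdot a_t$ in the condition for prices and enlarge the price interval. The remaining steps are unchanged. ∎

### A.4 Proof of Proposition 2

With fixed talent every coupling is causal. The objective in (3) is $\mathbb E[\theta B_1]$, where $B_{k/n}=n^{-1/2}\sum_{j\le k}G_j$. By the Hoeffding–Fréchet inequality, it is maximized exactly when $\theta=\theta_Q(\Phi(B_1))$ almost surely. This gives the formula for $\mathcal K$.

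Now take any subsequence of an optimal sequence, and apply Lemma 2 with $L=0$. By Lemma 1 and part 2 of Lemma 2, the limiting coupling has value $\mathcal K$. Hence $\theta=\theta_Q(\Phi(B_1))$. By part 1, the increments of $B$ after date $k/n$ are independent of $\mathcal H_k$, so $M_k=\mathbb E[\theta_Q(\Phi(B_1))|B_{k/n}]$. All subsequential limits therefore agree, for every $n$. ∎

### A.5 Proof of Proposition 3

If $\Theta$ is not deterministic, there is a rational $\tau\in(0,1)$ at which $\Theta_\tau$ is nondegenerate. Take a small rational $\varepsilon>0$ and any $n$ for which $n\tau$ and $n\varepsilon$ are integers. Generate the $G_k$ with $n\tau<k\le n(\tau+\varepsilon)$ from $\Theta_\tau$ and independent randomization, so that their sum is comonotone with $\Theta_\tau$. Draw the other $G_k$ independently.

Let $b>0$ be the maximal covariance of $\Theta_\tau$ with a standard normal variable. Summation by parts and Assumption 1 show that this coupling has value at least $b\sqrt\varepsilon-L\varepsilon^{3/2}$. Thus $\mathcal K>0$.

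Under full disclosure, $p_t$ is the best mean-square estimate of $\theta_t$ given $y^t$. By Lemma 3, the limit in Lemma 2 has $M_k=\vartheta_k$. Hence $G_k$ is independent of $\vartheta_{k-1}$ for $k\ge2$, and Hölder's inequality gives
$$\mathbb E[\vartheta_kG_k]\le3^{1/4}\,\|\vartheta_k-\vartheta_{k-1}\|_2\,\Pr(\vartheta_k\ne\vartheta_{k-1})^{1/4}.$$
By (5) with $T=n$, we have $n^{-1/2}\sum_k\|\vartheta_k-\vartheta_{k-1}\|_2\le C$. Therefore
$$\limsup_TT^{-1/2}\sum_t\mathbb E|z_t|\le C\max_k\Pr(\vartheta_k\ne\vartheta_{k-1})^{1/4}+C/\sqrt n.$$
Let $n\to\infty$ and apply Lemma 1. ∎

### A.6 Proof of Proposition 4

For a causal coupling put $M_0=0$, $M_k=\mathbb E[\vartheta_k|G_{\le k}]$ and $\rho=e^{-\lambda/n}$. Causality gives $\mathbb E[M_k|G_{<k}]=\rho M_{k-1}$.

*Part 1.* We have $\mathbb E[\vartheta_kG_k]=\mathbb E[(M_k-\rho M_{k-1})G_k]$ and
$$\sum_k\mathbb E(M_k-\rho M_{k-1})^2=\sum_k(\mathbb EM_k^2-\rho^2\mathbb EM_{k-1}^2)\le1+n(1-\rho^2).$$
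Cauchy–Schwarz gives the upper bound. For the lower bound, take $G_1=\vartheta_1$ and $G_k=(\vartheta_k-\rho\vartheta_{k-1})/\sqrt{1-\rho^2}$ for $k\ge2$.

*Part 2.* Dawson's integral satisfies $F'=1-2xF$, is strictly increasing on $[-x^*,x^*]$, and has $2x^*F(x^*)=1$. Define
$$f(z)=\begin{cases}F(\sqrt\lambda\,z)/F(x^*),&|z|\le x^*/\sqrt\lambda,\\ \operatorname{sign}z,&\text{otherwise.}\end{cases}$$
Then $f'$ is Lipschitz and is a continuous function of $f$. Moreover,
$$\tfrac12f'(z)+\lambda zf(z)=x^*\sqrt\lambda\qquad\text{for }|z|\le x^*/\sqrt\lambda.\tag{21}$$
Let $\Omega(z)=\int_0^zf$, and let $v$ be its convex conjugate on $[-1,1]$. Then $v$ is $C^1$, $f(v'(m))=m$, $v(0)=0$ and $0\le v\le x^*/\sqrt\lambda$.

Condition on $G_{<k}$ and write $m=\rho M_{k-1}$. For any $z$, Fenchel's inequality gives
$$M_k(z+G_k/\sqrt n)\le v(M_k)+\Omega(z+G_k/\sqrt n).$$
Taking conditional expectations and expanding $\Omega$,
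$$\frac{\mathbb E[M_kG_k]}{\sqrt n}\le\mathbb Ev(M_k)+\Omega(z)-mz+\frac{f'(z)}{2n}+O(n^{-3/2}).\tag{22}$$
Choose $z=v'(m)$, so that $\Omega(z)-mz=-v(m)$. Uniformly in $M_{k-1}$, we have $v(M_{k-1})-v(m)=\lambda mz/n+o(1/n)$. By (21), the right side of (22) equals
$$\mathbb Ev(M_k)-v(M_{k-1})+x^*\sqrt\lambda/n+o(1/n).\tag{23}$$
Summing over $k$ proves the upper bound.

For the lower bound, choose $z$ instead so that $\mathbb Ef(z+G/\sqrt n)=m$ for a standard normal $G$. This is possible because $|m|<1$. Given $\vartheta_k=\pm1$, draw $G_k$ with density
$$x\mapsto\Phi'(x)\,\frac{1\pm f(z+x/\sqrt n)}{1\pm m}.$$
Then $G_k$ is standard normal given $G_{<k}$, the coupling is causal, and $M_k=f(z+G_k/\sqrt n)$. Thus (22) holds with equality.

We always have $\Omega(z)-mz\ge-v(m)$. Also $f(z)=m+o(1)$, so $f'(z)=f'(v'(m))+o(1)$ uniformly. Hence (23) is now a lower bound for the left side of (22). Summing over $k$ gives $\mathcal K\ge x^*\sqrt\lambda$. ∎

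### A.7 Proof of Proposition 5

Here $\alpha(u)=(u_1^+,u_2^+)$, so the objective in (2) is $u_1^+-ku_2^+$. It is nonpositive if $u_1<0$. Otherwise it is at most $u_1-k^*u_2$. By Cauchy–Schwarz, this is at most the norm of $\ell_1-k^*\ell_2$ under $g(\cdot|0)$, which is the stated value of $\gamma$.

If this norm is zero, $\psi=0$ attains it. If it is positive, take $\psi$ to be $\ell_1-k^*\ell_2$ divided by its norm. Then $u_2$ is a positive multiple of $I_{12}-k^*I_{22}$. Hence $u_2\ge0$ and $(k-k^*)u_2=0$, and the bound is attained. ∎
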